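\documentclass[11pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}[section]
\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmB}{Theorem B}

\newcommand{\ZZ}{\mathbb Z}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\RR}{\mathbb R}
\newcommand{\FF}{\mathbb F}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cG}{\mathcal G}
\newcommand{\cU}{\mathcal U}
\newcommand{\eps}{\varepsilon}
\newcommand{\li}{\operatorname{li}}
\newcommand{\re}{\operatorname{Re}}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}

\begin{document}

\title{The typical size of $\Gamma(k)$ in Waring's problem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\Gamma(k)$ be Hardy and Littlewood's number for local solubility in Waring's problem. We prove that for almost all $k$, $\log\Gamma(k)$ agrees with the number of divisors of $k$ up to a factor that grows arbitrarily slowly. Thus $\Gamma(k)=\exp\{(\log k)^{\log 2+o(1)}\}$ for almost all $k$. We also find the order of magnitude of the number of $k\le x$ with $\Gamma(k)>y$, for all $y\le x^{1-\eps}$.
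\end{abstract}

\maketitle

\section{Introduction}

For a prime $p$, let $\Gamma(k,p)$ be the least $s$ such that
\[
x_1^k+\cdots+x_s^k\equiv n \pmod{p^r}
\]
has a solution with $p\nmid x_1$ for every $n$ and every $r\ge1$, and let $\Gamma(k)=\max_p\Gamma(k,p)$. Hardy and Littlewood introduced this number to control the singular series in Waring's problem, and they devoted the paper \cite{HL} to it in 1928. They found it to be very irregular, and left open even whether $\Gamma(k)\to\infty$. Its maximal order and its average order have long been known.

\begin{thmA}
(i) (Hardy and Littlewood \cite{HL}) We have $\Gamma(k)\le 4k$, with equality when $k\ge4$ is a power of $2$.

(ii) (Dodson \cite{D1}) As $x\to\infty$,
\[
\sum_{k\le x}\Gamma(k)\sim \frac{5\pi^2}{24}\,\frac{x^2}{\log x}.
\]
\end{thmA}

The sum in (ii) is dominated by the rare $k$ for which $2k$ is a small multiple of some $p-1$, so it does not reveal the size of $\Gamma(k)$ for a typical $k$. As far as we know, the best upper bound on record for almost all $k$ is $\Gamma(k)<k^\eps$, which goes back to the work of Bovey \cite{B1,B2}, and no lower bound tending to infinity has appeared. Much has since been learned about individual primes $p$; see \cite{Ko,CCP,CC}.

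One source of large values is evident: if $(p-1)\mid k$, then $\Gamma(k)\ge p$. Write $N(x,y)$ for the number of $k\le x$ that have such a divisor with $p>y$. After work of Erd\H os and Wagstaff \cite{EW} and of McNew, Pollack and Pomerance \cite{MPP}, Ford found the order of $N(x,y)$. We write $\log_2x=\log\log x$ and
\[
Q(\lambda)=\lambda\log\lambda-\lambda+1,\qquad \delta=Q(1/\log 2)=0.08607\ldots.
\]

\begin{thmB}[{\cite[Theorem 1 (i)]{F1}}]
Fix $\eps>0$. For large $x$ and $3\le y\le x^{1-\eps}$,
\[
N(x,y)\asymp_\eps \frac{x}{(\log y)^\delta(\log_2y)^{1/2}}.
\]
\end{thmB}

For a typical $k$, therefore, these primes contribute only a bounded amount. We show that $\Gamma(k)$ is nevertheless almost always larger than any power of $\log k$, and that its size is governed by the number $\tau(k)$ of divisors of $k$.

\begin{thm}\label{main}
There is an absolute constant $c>0$ such that the following hold uniformly for $x\ge3$ and $T\ge1$.

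(i) $\#\{k\le x:\log\Gamma(k)>T\tau(k)\}\ll x/T$.

(ii) $\#\{k\le x:\log\Gamma(k)<\tau(k)/T\}\ll x/T^{c}$.

(iii) If $x$ is large and $T\le(\log x)^{1-\log 2}$, then the count in (i) is $\gg x/T$.

In particular, if $\xi(k)\to\infty$ arbitrarily slowly, then for almost all $k$,
\[
e^{\tau(k)/\xi(k)}\le\Gamma(k)\le e^{\xi(k)\tau(k)}.
\]
\end{thm}

Our second theorem concerns $M(x,y)=\#\{k\le x:\Gamma(k)>y\}$.

\begin{thm}\label{dist}
Fix $\eps>0$. Let $x$ be large, let $3\le y\le x^{1-\eps}$, and define $\lambda$ by $\log y=(\log x)^{\lambda\log 2}$. If $\lambda\le1$, then $M(x,y)\asymp x$. If $\lambda\ge1$, then
\[
M(x,y)\asymp_\eps\frac{x}{(\log x)^{Q(\lambda)}\bigl(1+(\lambda-1)\sqrt{\log_2x}\,\bigr)}.
\]
\end{thm}

\textbf{Remarks.} By Theorem \ref{main} and the Erd\H os--Kac theorem, $\log_2\Gamma(k)$ has normal order $(\log2)\log_2k$, and
\[
\frac{\log_2\Gamma(k)-(\log 2)\log_2k}{(\log 2)\sqrt{\log_2k}}
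\]
has a standard Gaussian limiting distribution. Part (iii) shows that $\xi(k)$ cannot be replaced by a constant. Part (ii) shows that $\Gamma(k)\to\infty$ outside a set of density zero. We do not decide whether this holds without exceptions.

Let $v(k)$ be the least $s$ such that every integer has the form $\pm x_1^k\pm\cdots\pm x_s^k$, as in Wright's ``easier'' Waring problem \cite{W}. Our lower bounds for $\Gamma(k)$ apply equally to $v(k)$ for $k\ge2$; see Lemma \ref{reduce}. Hence $v(k)\ge e^{\tau(k)/\xi(k)}$ for almost all $k$.

\medskip
\textbf{Notation.} The letters $p,q,\ell$ denote primes, $\phi$ is Euler's function, and $\omega(n)$ counts the distinct primes dividing $n$. We write $P^+(n)$ for the greatest of these primes and $P^-(n)$ for the least, with $P^+(1)=1$ and $P^-(1)=\infty$. The squarefull part of $k$ is the product of the prime powers $p^\theta\,\|\,k$ with $\theta\ge2$. For squarefree $a$, put
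\[
\tau_0(a)=\prod_{\ell\mid a}2^{1-1/\ell}.
\]
Implied constants are absolute unless a subscript indicates otherwise.

\section{Heuristics}

Suppose that $p=dt+1$ with $d\mid k$. The nonzero $k$-th powers modulo $p$ are then $t$-th roots of unity. A sum of $s$ of them is the image of a point of size at most $s$ in a lattice of rank $\phi(t)$, so about $p^{1/\phi(t)}$ summands are needed to reach every residue. This leads us to define
\begin{equation}\label{W}
W(k)=\max\Bigl\{\frac{\log p}{\phi(t)}:\ p=dt+1\text{ prime},\ d\mid k,\ t\ge1\Bigr\}.
\end{equation}
In Section \ref{sec:local} we show that $\log\Gamma(k)\asymp W(k)$, apart from terms that are usually negligible.

There are about $U\tau(k)$ numbers $dt+1$ with $d\mid k$ and $t\le U$, and most of them have a chance of about $1/\log k$ of being prime. The first large prime should thus occur when $U$ is near $(\log k)/\tau(k)$, which gives $W(k)\approx\tau(k)$. The chance that one occurs $T$ times earlier should be about $1/T$. In the range of Theorem \ref{dist}, one more prime factor doubles $\tau(k)$ and divides the number of available $k$ only by about $\lambda<2$. So $M(x,y)$ should be comparable to the number of $k\le x$ with $2^{\omega(k)}>\log y$, and this is what the theorem asserts.

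The harder task is to produce the primes. A second moment argument, of the kind used in \cite{FLP,MPP,F1}, loses a constant factor in the upper bound sieve and reaches only a positive proportion of $k$. To reach almost all $k$, we first fix the product $a$ of the small primes dividing $k$. For almost every individual $a$, we show that a positive proportion of the integers $b$ without small prime factors yield a suitable prime. The larger prime factors of $k$ then supply many independent candidates for $b$. Such repetition over ranges of primes is familiar from the work of Maier and Tenenbaum \cite{MT}.

\section{Tools from Waring's problem modulo prime powers}\label{sec:local}

For $p=dt+1$, let $\gamma(d,p)$ be the least $s$ such that every residue modulo $p$ is a sum of $s$ $d$-th powers, zero being allowed.

\begin{lem}[Cochrane and Cipra \cite{CC}]\label{CC}
If $p=dt+1$ and $t\ge2$, then $\gamma(d,p)\le633\,(2d)^{\log4/\log t}$.
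\end{lem}

For small $t$ we use a lattice argument. Bounds of the following shape, with constants depending on $t$, are due to Bovey \cite{B2} and to Cipra, Cochrane and Pinner \cite{CCP}. We need control of that dependence, so we give a proof.

\begin{lem}\label{lattice}
If $p=dt+1$, then
\[
\tfrac12\bigl(p^{1/\phi(t)}-1\bigr)\le\gamma(d,p)\le t^3p^{1/\phi(t)}.
\]
The lower bound remains true if the summands may carry signs.
\end{lem}

\begin{proof}
Put $n=\phi(t)$ and $\zeta=e^{2\pi i/t}$, and let $g$ have order $t$ in $\FF_p^*$. The nonzero $d$-th powers are the powers of $g$, and $\zeta\mapsto g$ defines a ring homomorphism $\ZZ[\zeta]\to\FF_p$.

Give the $n$-dimensional real space $\QQ(\zeta)\otimes\RR$ the norm $\|\alpha\|=\max_\sigma|\sigma(\alpha)|$, where $\sigma$ runs over the complex embeddings. Nonzero elements of $\ZZ[\zeta]$ have $\|\alpha\|\ge1$. The open balls of radius $\frac12$ about the points of $\ZZ[\zeta]$ are therefore disjoint, and by comparing volumes, at most $(2s+1)^n$ of these points have $\|\alpha\|\le s$. A signed sum of at most $s$ powers of $g$ is the image of such a point. If these sums cover $\FF_p$, then $(2s+1)^n\ge p$.

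The upper bound is trivial for $t=1$, so let $t\ge2$. Identify $\ZZ[X]/(X^t-1)$ with $\ZZ^t$, and define the length of a vector to be the sum of the absolute values of its coordinates. Let $\Lambda$ be the kernel of the map $X\mapsto g$ to $\FF_p$, and put $h=\lfloor p^{1/n}\rfloor$. Since $(h+1)^n>p$, the pigeonhole principle gives a nonzero $\beta(X)\in\Lambda$ of degree less than $n$ with coefficients in $[-h,h]$. The ideal $\Lambda$ also contains
\[
\beta_\ell(X)=1+X^{t/\ell}+\cdots+X^{(\ell-1)t/\ell}\qquad(\ell\mid t).
\]
No primitive $t$-th root of unity is a zero of $\beta$, and at each other $t$-th root of unity some $\beta_\ell$ takes the value $\ell$. Hence $\beta$ and the $\beta_\ell$ generate the unit ideal of $\QQ[X]/(X^t-1)$. Among their multiples by powers of $X$ we can therefore find a basis of $\QQ^t$. It consists of vectors of $\Lambda$ of length at most $th$.

Rounding coordinates with respect to this basis shows that each coset of $\Lambda$ in $\ZZ^t$ contains a vector of length at most $t^2h/2$. So every residue is a signed sum of at most $t^2h/2$ powers of $g$. Finally, $-g^i$ is the sum of the other $t-1$ powers of $g$.
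\end{proof}

The next lemma is a simple case of the lifting arguments in \cite{D2,B1,Vo}.

\begin{lem}\label{lift}
Let $p^\theta\,\|\,k$, where $\theta\ge0$. Then $\Gamma(k,p)\le p^{\theta+2}$. If $p$ is odd and $\theta\le1$, then $\Gamma(k,p)\le(2\gamma+1)^2$, where $\gamma=\gamma((k,p-1),p)$.
\end{lem}

\begin{proof}
A unit that is a $k$-th power modulo $p^{\theta+1}$ (modulo $2^{\theta+2}$ when $p=2$) is a $k$-th power modulo every power of $p$. It is thus enough to solve the congruence to this modulus. The first bound follows by using only $0$ and $1$ as summands.

For the second bound we work modulo $p^2$. For each $a\in\FF_p$, choose an integer $S(a)$ in the class $a$ that is a sum of $\gamma$ $k$-th powers. The numbers
\[
S(a)+S(-a),\qquad S(a)+1+S(-a-1)\qquad(a\in\FF_p)
\]
are multiples of $p$. If all were multiples of $p^2$, we would have $S(a+1)\equiv S(a)+1\pmod{p^2}$ for every $a$, and summing over $a$ would give $p^2\mid p$. So one of them, say $\rho$, satisfies $p\,\|\,\rho$. Every class modulo $p^2$ now contains a number $1+S(a)+\rho S(b)$. This is a sum of at most $1+\gamma+\gamma(2\gamma+1)\le(2\gamma+1)^2$ $k$-th powers, the first of which is $1$.
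\end{proof}

\begin{lem}\label{reduce}
If $f$ is the squarefull part of $k$, then
\[
\tfrac13W(k)\le\log\Gamma(k)\le2W(k)+2\log f+O\bigl(\sqrt{\log2k}\,\bigr).
\]
Also, $\log v(k)\ge\frac13W(k)$ for $k\ge2$.
\end{lem}

\begin{proof}
If $d\mid k$, every $k$-th power is a $d$-th power. As $\Gamma(k)\ge2$, Lemma \ref{lattice} gives $e^{W(k)}\le2\Gamma(k)+1\le\Gamma(k)^3$. The same argument applies to $v(k)$.

For the upper bound, Lemma \ref{lift} gives $\Gamma(k,p)\le8f^2$ if $p=2$ or $p^2\mid k$. For any other $p$, put $d=(k,p-1)$ and $t=(p-1)/d$. Then
\[
\log\gamma(d,p)\le W(k)+O\bigl(\sqrt{\log2k}\,\bigr),
\]
by Lemma \ref{lattice} if $\log t\le\sqrt{\log 2k}$, and by Lemma \ref{CC} otherwise. The second part of Lemma \ref{lift} finishes the proof.
\end{proof}

\section{Tools from multiplicative number theory}

\begin{lem}[{\cite[Theorem 01]{HT}}]\label{mean}
If $h$ is multiplicative and $0\le h\le\tau$, then for $x\ge2$,
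\[
\sum_{n\le x}h(n)\ll\frac{x}{\log x}\exp\Bigl\{\sum_{\ell\le x}\frac{h(\ell)}{\ell}\Bigr\}.
\]
\end{lem}

\begin{lem}\label{HR}
There is an absolute constant $c_0\ge1$ such that, with $\nu(D)=\log_2D+c_0$, we have for all $D\ge2$ and all positive integers $i,u$,
\begin{align}
\#\{n\le D:\omega(n)=i\}&\ll\frac{D}{\log D}\,\frac{\nu(D)^{i-1}}{(i-1)!},\label{HR1}\\
\#\{n\le D:\omega(n)=i,\ un+1\text{ prime}\}&\ll\frac{u}{\phi(u)}\,\frac{D}{\log^2D}\,\frac{\nu(D)^{i-1}}{(i-1)!}.\label{HR2}
\end{align}
Moreover, for $j\ge0$, the sum of $1/n$ over squarefree $n\le D$ with $\omega(n)=j$ is at most $\nu(D)^j/j!$.
\end{lem}

\begin{proof}
The bound \eqref{HR1} is the Hardy--Ramanujan inequality, and the last sum is at most $(\sum_{\ell\le D}1/\ell)^j/j!$. For \eqref{HR2} we use the following case of \cite[Theorem 1]{F2}. If $B\ge1$ and a set $\mathcal S$ of positive integers satisfies
\[
\#\{q\le D/r:qr\in\mathcal S\}\le\frac{BD}{\phi(r)\log^2(2D/r)}\qquad(1\le r\le D),
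\]
then the number of $n\le D$ in $\mathcal S$ with $\omega(n)=i$ is
\[
\ll \frac{BD}{\log^2D}\,\frac{(\log_2D+O(1))^{i-1}}{(i-1)!}.
\]
By the upper bound sieve \cite[Theorem 2.2]{HR}, the hypothesis holds for $\mathcal S=\{n:un+1\text{ prime}\}$ with $B\ll u/\phi(u)$.
\end{proof}

\begin{lem}\label{many}
Let $Y$ be large. There is a number $\sigma=\log_2Y+O(1)$ such that, for every integer $0\le j\le2\sigma$, the sum of $1/a$ over squarefree $a\le Y$ with $\omega(a)=j$ and $\tau_0(a)\ge2^{j-1}$ is at least $\sigma^j/(2\,j!)$.
\end{lem}

\begin{proof}
Let $\sigma$ be the sum of $1/\ell$ over $100<\ell\le Y^{1/100}$. Choose $\ell_1,\dots,\ell_j$ independently from this range, giving $\ell$ the probability $1/(\sigma\ell)$. Since $\sum_{\ell>100}\ell^{-2}<0.01$, the probability of a repetition and the expectation of $\sum1/\ell_i$ are both at most $0.02$. The expectation of $\sum\log\ell_i$ is at most $0.03\log Y$. By Markov's inequality, $a=\ell_1\cdots\ell_j$ has all the required properties with probability at least $\frac12$. Each such $a$ occurs with probability at most $j!/(\sigma^ja)$.
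\end{proof}

\begin{lem}\label{Poisson}
Let $x$ be large, $\kappa=\log_2x+O(1)$, $1\le\lambda\le\frac32$ and $w=\lambda\log_2x$. Then
\[
\sum_{j\ge w}\frac{\kappa^j}{j!}\asymp\sum_{w\le j\le1.9\log_2x}\frac{\kappa^j}{j!}\asymp\frac{(\log x)^{1-Q(\lambda)}}{1+(\lambda-1)\sqrt{\log_2x}}.
\]
\end{lem}

\begin{proof}
This is the usual estimate for a Poisson tail; compare \cite[\S4]{No}. By Stirling's formula, the first term has order $(\log x)^{1-Q(\lambda)}/\sqrt{\log_2x}$. Successive terms have ratio $\kappa/(j+1)$, so both sums are comparable to the first term times $\min(\sqrt{\log_2x},1/(\lambda-1))$.
\end{proof}

We also need the Kubilius model, in a form due to Tenenbaum.

\begin{lem}[\cite{Te}]\label{Kub}
Let $2\le y\le x$ and $u=\log x/\log y$, and choose an integer $k\le x$ uniformly at random. Let $Z_\ell$ be independent random variables with $\mathbb P(Z_\ell=j)=(1-1/\ell)\ell^{-j}$ for $j\ge0$. The total variation distance between $(Z_\ell)_{\ell\le y}$ and the vector of exponents in $k$ of the primes $\ell\le y$ is $O(u^{-u}+x^{-1/2})$.
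\end{lem}

\section{Tools from the sieve}\label{sec:sieve}

Throughout this section $Y$ is large, and $K\ge3$ is an absolute constant that is fixed in Lemma \ref{def}. The letter $B$ denotes a power of $2$ in $[Y^{K-1},Y^K]$, and
\[
\cB=\{b:B/2<b\le B,\ P^-(b)>Y\},\qquad R=\prod_{\ell\le\log Y}\ell.
\]

\begin{lem}\label{def}
There are absolute constants $K\ge3$ and $c_1>0$ with the following property. Call a positive integer $u\le Y^2$ \emph{exceptional} if, for some $B$,
\[
\#\{b\in\cB:2ub+1\text{ prime}\}<c_1\frac{u}{\phi(u)}\,\frac{B}{\log^2Y}.
\]
Then the sum of $1/u$ over the exceptional $u$ is $O((\log Y)^{-4})$.
\end{lem}

\begin{proof}
We sift the set of $b\in(B/2,B]$ with $2ub+1$ prime by the primes up to $Y$. For squarefree $e$, the number of multiples of $e$ in this set is
\[
\pi(2uB+1;2ue,1)-\pi(uB+1;2ue,1)=Xg(e)+r(u,e),
\]
say, where
\[
X=\frac{\li(2uB+1)-\li(uB+1)}{\phi(2u)},\qquad g(e)=\frac{\phi(2u)}{\phi(2ue)}.
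\]
The function $g$ is multiplicative, with $g(\ell)=1/\ell$ for $\ell\mid2u$ and $g(\ell)=1/(\ell-1)$ otherwise. The sieve thus has dimension $1$, uniformly in $u$. By the fundamental lemma \cite[Lemma 6.3]{IK}, there is an absolute constant $s\ge1$ such that
\[
\#\{b\in\cB:2ub+1\text{ prime}\}\ge\frac X2\prod_{\ell\le Y}(1-g(\ell))-\sum_{e\le Y^s}|r(u,e)|,
\]
the sum being over squarefree $e$. Put $K=2s+7$. The first term on the right is at least $2c_1uB/(\phi(u)\log^2Y)$ for a suitable $c_1>0$. So if $u$ is exceptional, then $\sum_e|r(u,e)|\ge c_1B/\log^2Y$ for some $B$.

Let $H\le2Y^2$ be a power of $2$, and put
\[
E(m)=\max_{2\le z\le3HB}\Bigl|\pi(z;m,1)-\frac{\li z}{\phi(m)}\Bigr|.
\]
Since $\sqrt{3HB}\ge Y^{s+3}$ and $\log(3HB)\asymp\log Y$, the Bombieri--Vinogradov theorem covers the moduli $m\le2Y^{s+2}$. Together with Cauchy's inequality and the trivial bound $E(m)\ll HB/\phi(m)$, it gives
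\[
\sum_{\substack{H/2<u\le H\\ u\le Y^2}}\ \sum_{e\le Y^s}|r(u,e)|\le2\sum_{m\le2Y^{s+2}}\tau(m)E(m)\ll\frac{HB}{\log^8Y}.
\]
Each pair $H,B$ therefore contributes $O((\log Y)^{-6})$ to the sum of $1/u$. There are $O(\log^2Y)$ pairs.
\end{proof}

\begin{lem}\label{pair}
For distinct positive integers $u,u'\le Y^2$, the number of $b\in\cB$ such that $2ub+1$ and $2u'b+1$ are both prime is
\[
\ll\frac{B}{\log^3Y}\,\frac{u}{\phi(u)}\,\frac{u'}{\phi(u')}\prod_{\substack{\ell\mid(u-u',R)\\ \ell\nmid uu'}}\Bigl(1+\frac1\ell\Bigr).
\]
\end{lem}

\begin{proof}
For $3<\ell\le Y$, we have $\ell\nmid b(2ub+1)(2u'b+1)$. This excludes
\[
3-\mathbf 1_{\ell\mid u}-\mathbf 1_{\ell\mid u'}-\mathbf 1_{\ell\mid u-u',\ \ell\nmid uu'}
\]
residue classes of $b$ modulo $\ell$. The upper bound sieve \cite[Theorem 2.2]{HR} gives the stated bound without the condition $\ell\mid R$. Only $O(\log Y)$ primes divide $u-u'$, so those exceeding $\log Y$ contribute a bounded factor.
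\end{proof}

We shall apply these lemmas to the numbers $u=dt$, where $d$ divides a fixed squarefree number $a$. Define
\[
\Xi(a)=\sum_{r\mid R}\frac1{r\phi(r)}\sum_{\substack{\chi\bmod r\\ \chi\ne\chi_0}}\ \prod_{\substack{\ell\mid a\\ \ell>2\log Y}}\frac{1+\re\chi(\ell)}2 .
\]
Call a squarefree number $a\le Y$ \emph{$Y$-regular} if $\Xi(a)\le1$ and none of the numbers $dt$ with $d\mid a$ and $t\le2\log Y$ is exceptional.

\begin{lem}\label{regular}
Let $\exp\sqrt{\log Y}\le z\le Y$. The sum of $1/\phi(a)$ over the squarefree $a\le Y$ with $P^+(a)\le z$ that are not $Y$-regular is $O((\log z)^{2/3})$.
\end{lem}

\begin{proof}
In this proof $a$ runs over squarefree numbers with $P^+(a)\le z$. The multiples of a given $d\le Y$ contribute $O((\log z)/\phi(d))=O((\log Y)^2/d)$ to $\sum1/\phi(a)$. Take $d=u/t$, and sum over exceptional $u$ and over $t\le2\log Y$ dividing $u$. By Lemma \ref{def}, the numbers $a$ that fail the second condition contribute $O(1)$.

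Those that fail the first condition contribute at most $\sum_a\Xi(a)/\phi(a)$. For a nonprincipal character $\chi$ modulo $r$,
\[
\exp\Bigl\{\sum_{\ell\le z}\frac{\re\chi(\ell)}\ell\Bigr\}\asymp\Bigl|L\Bigl(1+\frac1{\log z},\chi\Bigr)\Bigr|\ll\log r.
\]
Consequently
\begin{align*}
\sum_a\frac1{\phi(a)}\prod_{\substack{\ell\mid a\\ \ell>2\log Y}}\frac{1+\re\chi(\ell)}2
&\ll(\log_2Y)\exp\Bigl\{\sum_{\ell\le z}\frac{1+\re\chi(\ell)}{2\ell}\Bigr\}\\
&\ll(\log_2Y)(\log z)^{1/2}\log r.
\end{align*}
Also,
\[
\sum_{r\mid R}\frac{\log r}r\le\sum_{\ell\mid R}\frac{\log\ell}{\ell}\prod_{q\mid R}\Bigl(1+\frac1q\Bigr)\ll(\log_2Y)^2.
\]
Hence $\sum_a\Xi(a)/\phi(a)\ll(\log z)^{1/2}(\log_2Y)^3\ll(\log z)^{2/3}$.
\end{proof}

The next lemma supplies the primes for our lower bounds. Its constant does not depend on $a$.

\begin{lem}\label{key}
Let $a$ be $Y$-regular, and let $U$ be an integer with $1\le U\le2\log Y$. Let $\cG_Y(a,U)$ be the set of $b\in(Y,Y^K]$ such that $P^-(b)>Y$ and $2dtb+1$ is prime for some $d\mid a$ and some $t\le U$. Then
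\begin{equation}\label{Gsum}
\sum_{b\in\cG_Y(a,U)}\frac1b\gg\min\Bigl(1,\frac{U\tau_0(a)}{\log Y}\Bigr).
\end{equation}
If $b\in\cG_Y(a,U)$ and $ab\mid k$, then $W(k)\ge(\log Y)/U$.
\end{lem}

\begin{proof}
The last assertion follows from \eqref{W}, because $db\mid k$ and $\phi(2t)\le t\le U$.

For \eqref{Gsum}, let
\[
\cU=\{dt:\ d\mid a,\ t\le U,\ (t,a/d)=1\},\qquad Z=\#\cU .
\]
An element $u=dt$ determines $d=(u,a)$, and hence $t$. For a given $t$, the admissible $d$ are the divisors of $a$ that are multiples of $(t,a)$. The mean of $\omega((t,a))$ over $t\le U$ is at most $\sum_{\ell\mid a}1/\ell$. By convexity,
\begin{equation}\label{Z}
Z=\sum_{t\le U}2^{\omega(a)-\omega((t,a))}\ge U\tau_0(a).
\end{equation}
No prime above $2\log Y$ divides $t$. So for any Dirichlet character $\chi$,
\[
\Bigl|\sum_{u\in\cU}\chi(u)\Bigr|\le\sum_{t\le U}\prod_{\substack{\ell\mid a\\ \ell\nmid t}}|1+\chi(\ell)|\le Z\prod_{\substack{\ell\mid a\\ \ell>2\log Y}}\frac{|1+\chi(\ell)|}2 .
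\]
Since $|1+\chi(\ell)|^2\le2(1+\re\chi(\ell))$, orthogonality of characters gives
\begin{equation}\label{sing}
\begin{split}
\sum_{u,u'\in\cU}\ \prod_{\substack{\ell\mid(u-u',R)\\ \ell\nmid uu'}}\Bigl(1+\frac1\ell\Bigr)
&=\sum_{r\mid R}\frac1{r\phi(r)}\sum_{\chi\bmod r}\Bigl|\sum_{u\in\cU}\chi(u)\Bigr|^2\\
&\le Z^2\Bigl(\sum_{r\ge1}\frac1{r\phi(r)}+\Xi(a)\Bigr)\ll Z^2.
\end{split}
\end{equation}

Fix $B$, and put
\[
\rho(b)=\sum_{\substack{u\in\cU\\ 2ub+1\text{ prime}}}\frac{\phi(u)}u,\qquad S_1=\sum_{b\in\cB}\rho(b),\qquad S_2=\sum_{b\in\cB}\rho(b)^2 .
\]
The elements of $\cU$ are at most $Y^2$ and are not exceptional, so $S_1\ge c_1ZB/\log^2Y$. In $S_2$, the terms with $u=u'$ contribute at most $S_1$. By Lemma \ref{pair} and \eqref{sing}, the other terms contribute $O(Z^2B/\log^3Y)$. Cauchy's inequality now yields
\[
\#\{b\in\cB:\rho(b)>0\}\ge\frac{S_1^2}{S_2}\gg\min\Bigl(S_1,\frac{S_1^2\log^3Y}{Z^2B}\Bigr)\gg\frac B{\log Y}\min\Bigl(\frac Z{\log Y},1\Bigr).
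\]
All these $b$ lie in $\cG_Y(a,U)$. Divide by $B$, sum over the $\gg\log Y$ values of $B$, and use \eqref{Z}.
\end{proof}

\section{Proof of Theorem \ref{main} (i) and of the upper bound in Theorem \ref{dist}}

We may suppose that $x$ is large. Put $\nu=\nu(x)$. Write each $k\le x$ as $k=nf$, where $f$ is the squarefull part, so that $n$ is squarefree and prime to $f$. Only $O(x/\log x)$ integers $k\le x$ have $f>\log^2x$. For all other $k$, Lemma \ref{reduce} provides an absolute constant $C_0\ge1$ such that
\begin{equation}\label{implies}
V\ge C_0\sqrt{\log x}\ \text{ and }\ \log\Gamma(k)>4V\quad\Longrightarrow\quad W(k)>V.
\end{equation}

\begin{lem}\label{first}
Let $f\le\log^2x$ be squarefull, and let $V\ge\sqrt{\log x}$. The number of $k=nf\le x$ with $\omega(n)=m$ and $W(k)>V$ is zero if $m=0$, and otherwise it is
\[
\ll\frac{\tau(f)}{\phi(f)}\cdot\frac{2^m}V\cdot\frac x{\log x}\,\frac{\nu^{m-1}}{(m-1)!}.
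\]
\end{lem}

\begin{proof}
If $W(k)>V$, there are a factorization $n=ab$, a divisor $g\mid f$ and a prime $p=agt+1$ with $\phi(t)<(\log p)/V$. Then $\log p>\sqrt{\log x}$, so that $g\le\log^4p$. Also $t\le2\phi(t)^2\le2\log^2p$. Since $p$ is large, it follows that $a\ge\sqrt p$. In particular $m\ge1$ and $\phi(t)\le2(\log a)/V$.

For $i\ge1$, let $\cA_i$ be the set of squarefree $a\le x$ with $\omega(a)=i$ such that $agt+1$ is prime for some $g\mid f$ and some $t$ with $\phi(t)\le2(\log a)/V$. The function $(t/\phi(t))^3$ has bounded mean. Thus for $U\ge1$,
\[
\sum_{\phi(t)\le U}\frac t{\phi(t)}\le\sum_{t\ge1}\Bigl(\frac t{\phi(t)}\Bigr)^3\min\Bigl(1,\frac Ut\Bigr)^2\ll U,
\]
while the sum on the left is empty for $U<1$. Put $F=\tau(f)f/\phi(f)$. Summing \eqref{HR2} over $u=gt$, we find that
\begin{equation}\label{Ai}
\#\{a\in\cA_i:a\le D\}\ll\frac FV\cdot\frac D{\log D}\,\frac{\nu(D)^{i-1}}{(i-1)!}\qquad(2\le D\le x).
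\end{equation}
The set $\cA_i$ is empty unless $i\ll\log x$, so partial summation gives
\begin{equation}\label{Airecip}
\sum_{a\in\cA_i}\frac1a\ll\frac FV\cdot\frac{\nu^i}{i!}.
\end{equation}

Put $X=x/f$. We count the pairs with $ab\le X$, $a\in\cA_i$, $b$ squarefree and $\omega(b)=j=m-i$. For those with $b\le\sqrt X$, apply \eqref{Ai} with $D=X/b$ and sum over $b$ by the last part of Lemma \ref{HR}. Their number is
\[
\ll\frac FV\cdot\frac X{\log x}\,\frac{\nu^{m-1}}{(i-1)!\,j!}.
\]
The remaining pairs have $j\ge1$ and $a<\sqrt X$. By \eqref{HR1} with $D=X/a$ and by \eqref{Airecip}, their number is
\[
\ll\frac FV\cdot\frac X{\log x}\,\frac{\nu^{m-1}}{i!\,(j-1)!}.
\]
Summing over $i$ with the binomial theorem proves the lemma.
\end{proof}

In Theorem \ref{main} (i) we may assume that $T\le\log4x$, since otherwise the set is empty by Theorem A (i). The integers with $f>\log^2x$ then number $O(x/T)$. By Lemma \ref{mean}, the number of $k\le x$ with $T\tau(k)<4C_0\sqrt{\log x}$ is at most
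\[
\frac{4C_0\sqrt{\log x}}T\sum_{k\le x}\frac1{\tau(k)}\ll\frac xT.
\]
Sort the other $k$ by $f$ and $m=\omega(n)$, and apply \eqref{implies} and Lemma \ref{first} with $V=T\tau(k)/4=T2^{m-2}\tau(f)$. The number of them with $\log\Gamma(k)>T\tau(k)$ is
\[
\ll\frac x{T\log x}\sum_{f\text{ squarefull}}\frac1{\phi(f)}\sum_{m\ge1}\frac{\nu^{m-1}}{(m-1)!}\ll\frac xT .
\]
This proves Theorem \ref{main} (i).

For the upper bound in Theorem \ref{dist}, we may assume that $1\le\lambda\le1/\log2$. Put $w=\lambda\log_2x$, so that $\log y=2^w$. The number $V=2^{w-2}$ exceeds $C_0\sqrt{\log x}$, because $\log2>\frac12$. Use \eqref{implies} and Lemma \ref{first} when $m\le w$, and \eqref{HR1} when $m>w$. The sum of $\tau(f)/\phi(f)$ over squarefull $f$ converges, and so
\[
M(x,y)\ll\frac x{\log x}\Bigl(1+\sum_{j\ge0}\min(1,2^{j-w})\frac{\nu^j}{j!}\Bigr).
\]
Since $\lceil w\rceil\le1.5\nu$, the numbers $(2\nu)^j/j!$ increase geometrically for $j\le\lceil w\rceil$. The terms with $j<w$ therefore add up to at most a constant times the term with $j=\lceil w\rceil$. Lemma \ref{Poisson} now gives the required bound.

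\section{Proof of Theorem \ref{main} (iii) and of the lower bound in Theorem \ref{dist}}

Put $Y=x^{1/(3K)}$. Let $\cA$ be a set of $Y$-regular numbers, and attach to each $a\in\cA$ a number $V(a)\in[1,\log Y]$. Consider the integers
\[
k=abq,\qquad a\in\cA,\quad b\in\cG_Y\Bigl(a,\Bigl\lfloor\frac{\log Y}{V(a)}\Bigr\rfloor\Bigr),\quad x^{1/3}<q\le\frac x{ab}.
\]
The prime factors of $a$, $b$ and $q$ lie in disjoint ranges, so $k$ determines all three. Since $ab\le Y^{K+1}\le\sqrt x$, there are $\gg x/(ab\log x)$ choices for $q$. Also $\tau(b)\le2^K$. By Lemmas \ref{key} and \ref{reduce}, we obtain
\begin{equation}\label{construct}
\gg\frac x{\log x}\sum_{a\in\cA}\frac1a\min\Bigl(1,\frac{\tau_0(a)}{V(a)}\Bigr)
\end{equation}
integers $k\le x$, each of which satisfies
\[
\log\Gamma(k)\ge\tfrac13V(a),\qquad\tau(k)\le2^{K+1+\omega(a)}.
\]

Given an interval $I\subseteq[0,1.9\log_2x]$, take $\cA$ to be the set of $Y$-regular $a$ with $\omega(a)\in I$ and $\tau_0(a)\ge2^{\omega(a)-1}$. By Lemma \ref{many}, and Lemma \ref{regular} with $z=Y$,
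\begin{equation}\label{Amass}
\sum_{a\in\cA}\frac1a\ge\frac12\sum_{j\in I}\frac{\sigma^j}{j!}-O\bigl((\log x)^{2/3}\bigr),\qquad\sigma=\log_2x+O(1).
\end{equation}

For Theorem \ref{main} (iii), let $I=[0,\log_2x-C_1]$ and $V(a)=2^{K+3+\omega(a)}T$. As $T\le(\log x)^{1-\log2}$, we have $V(a)\le\log Y$ if the absolute constant $C_1$ is large enough. Every $k$ constructed has $\log\Gamma(k)\ge\frac43T\tau(k)$. The right side of \eqref{Amass} is $\gg\log x$, by the central limit theorem for the Poisson distribution. The minimum in \eqref{construct} is $\gg1/T$. This proves (iii).

For Theorem \ref{dist}, suppose first that $\lambda\ge1$ and $y\le Y^{1/4}$. Let $w=\lambda\log_2x$, $I=[w,1.9\log_2x]$ and $V(a)=4\log y=2^{w+2}$. Every $k$ constructed has $\Gamma(k)>y$, and the minimum in \eqref{construct} is at least $\frac18$. By Lemma \ref{Poisson}, the main term in \eqref{Amass} has order
\[
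\frac{(\log x)^{1-Q(\lambda)}}{1+(\lambda-1)\sqrt{\log_2x}}.
\]
This is $\gg(\log x)^{0.9}$ because $Q(\lambda)\le\delta$. The error term is thus negligible, and the lower bound follows.

The case $\lambda<1$ follows from the case $\lambda=1$, since $M(x,y)$ is nonincreasing in $y$. Finally, if $Y^{1/4}<y\le x^{1-\eps}$, then $\lambda=1/\log2+O(1/\log_2x)$, and the required bound is $M(x,y)\gg_\eps x(\log x)^{-\delta}(\log_2x)^{-1/2}$. This follows from $M(x,y)\ge N(x,y)$ and Theorem B.

\section{Proof of Theorem \ref{main} (ii)}

Suppose first that $T\le\log x$. We may assume that $T$, and hence $x$, is large. Let $J$ be the largest integer with $K^J\le T^{1/4}$, and define $z$ and $Y_0,\dots,Y_J$ by
\[
\log z=T^{-1/2}\log x,\qquad\log Y_j=K^jT^{1/8}\log z.
\]
Then $J\asymp\log T$, $Y_{j+1}=Y_j^K$, $\log z\ge\sqrt{\log x}$ and $\log Y_J\le T^{-1/8}\log x$.

For $k\le x$, let $a=a(k)$ be the product of the distinct primes $\ell\le z$ that divide $k$. For $0\le j<J$, let $b_j$ be the largest divisor of $k$ composed of primes in $(Y_j,Y_{j+1}]$, and put
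\[
U_j=\Bigl\lceil\frac{\log Y_j}{\tau_0(a)}\Bigr\rceil\le2\log Y_j.
\]
Call $k$ \emph{good} if there is some $j<J$ such that $a$ is $Y_j$-regular and $b_j\in\cG_{Y_j}(a,U_j)$. We claim that all but $O(xT^{-c_2})$ integers $k\le x$ are good, for an absolute constant $c_2\in(0,\frac18]$.

Whether $k$ is good depends only on the exponents of the primes up to $Y_J$. By Lemma \ref{Kub}, we may replace these exponents by the variables $Z_\ell$, at a cost of $O(1/T)$ in probability. Then $a,b_0,\dots,b_{J-1}$ are independent. The expectation of $\log a$ is $O(\log z)$, so
\[
\mathbb P(a>Y_0)\ll T^{-1/8}.
\]
A given squarefree number $a'$ with $P^+(a')\le z$ occurs as $a$ with probability
\[
\frac1{\phi(a')}\prod_{\ell\le z}\Bigl(1-\frac1\ell\Bigr)\ll\frac1{\phi(a')\log z}.
\]
By Lemma \ref{regular}, the probability that $a\le Y_0$ but $a$ fails to be $Y_j$-regular for some $j<J$ is therefore
\[
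\ll J(\log z)^{-1/3}\ll T^{-1/6}\log T\ll T^{-1/8}.
\]
Now condition on a value of $a$ that is $Y_j$-regular for every $j<J$. Since $U_j\tau_0(a)\ge\log Y_j$, Lemma \ref{key} gives
\[
\mathbb P\bigl(b_j\in\cG_{Y_j}(a,U_j)\bigr)=\prod_{Y_j<\ell\le Y_j^K}\Bigl(1-\frac1\ell\Bigr)\sum_{b\in\cG_{Y_j}(a,U_j)}\frac1b\ge c_3
\]
for an absolute constant $c_3\in(0,1)$. These $J$ events are independent, so they all fail with probability at most $(1-c_3)^J$. As $J\gg\log T$, the claim follows.

If $k$ is good, then Lemmas \ref{reduce} and \ref{key} show that for some $j$,
\[
\log\Gamma(k)\ge\frac{\log Y_j}{3U_j}\ge\frac16\min\bigl(\log z,\tau_0(a)\bigr).
\]
A good $k$ with $\log\Gamma(k)<\tau(k)/T$ must therefore satisfy
\[
\tau(k)>\tfrac16T^{1/2}\log x\qquad\text{or}\qquad h(k):=\frac{\tau(k)}{\tau_0(a(k))}>\frac T6 .
\]
The first inequality holds for $O(xT^{-1/2})$ integers $k\le x$, since $\sum_{k\le x}\tau(k)\ll x\log x$. The function $h$ is multiplicative and satisfies $0\le h\le\tau$, with $h(\ell)=2^{1/\ell}$ for $\ell\le z$ and $h(\ell)=2$ for $\ell>z$. By Lemma \ref{mean},
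\[
\sum_{k\le x}h(k)\ll\frac{x\log x}{\log z}=xT^{1/2}.
\]
So the second inequality also holds for only $O(xT^{-1/2})$ integers. The count in (ii) is thus $O(xT^{-c_2})$ when $T\le\log x$.

If $\log x<T\le\log^2x$, the case $T=\log x$ gives the bound $O(xT^{-c_2/2})$. If $T>\log^2x$, every $k$ counted has $\tau(k)>T\log2$, and there are $O(x(\log x)/T)=O(xT^{-1/2})$ such $k\le x$. Hence (ii) holds with $c=c_2/2$, and the proof of Theorem \ref{main} is complete.

\end{document}
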